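\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\dual}{^\circ}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Kuperberg's volume estimate by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short calculus proof that a symmetric convex body $K\subset\R^n$
and its polar $K\dual$ satisfy
$(\Vol K)(\Vol K\dual)\ge 2^{-n}(\Vol B)^2$, where $B$ is the Euclidean
unit ball. This inequality, due to Kuperberg, contains both his
low-technology estimate of 1992 and the Bourgain--Milman theorem for
symmetric bodies. The proof changes variables in a Gaussian integral and
then turns one scalar parameter through $45$ degrees.
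\end{abstract}

A \emph{symmetric convex body} in $\R^n$ is the closed unit ball $K$ of a
norm $\|\cdot\|_K$. Its \emph{polar} is
$$K\dual=\{y\in\R^n \mid x\cdot y\le 1\text{ for all }x\in K\}.$$
We write $B$ for the unit ball of the Euclidean norm $|\cdot|$, and an
\emph{ellipsoid} is an invertible linear image of $B$. The \emph{normalized
volume product}
$$P(K)=\frac{(\Vol K)(\Vol K\dual)}{(\Vol B)(\Vol B\dual)}$$
is a linear invariant of $K$, so any ellipsoid could stand in for $B$ in the
denominator.

The purpose of this note is to give a simple proof of the following bound.

\begin{theorem}\label{th:main}
Every symmetric convex body $K\subset\R^n$ satisfies $P(K)\ge 2^{-n}$.
\end{theorem}

Since $2\log_2 r\ge2$ for $r\ge 2$, the main theorem of \cite{K:low} follows
at once, and its two ellipsoids play no part.

\begin{corollary}\label{c:low}
If a symmetric convex body $K\subset\R^n$ lies between ellipsoids
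$E_1\subseteq K\subseteq E_2$ with $\Vol E_2=r^n\Vol E_1$ and $r\ge2$, then
$P(K)\ge(2\log_2 r)^{-n}$.
\end{corollary}

Bourgain and Milman \cite{BM} showed that $P(K)\ge C^{-n}$ for some universal
$C$. Kuperberg \cite{K:low} proved Corollary~\ref{c:low} by an induction that
changes both the body and the inner product at each step, using
$\ell_2$-sums of bodies, a Rogers--Shephard inequality and an estimate for
fractional binomial coefficients. He later proved a slightly sharper form of
Theorem~\ref{th:main} with Gauss linking integrals \cite{K:link}, and
Berndtsson \cite{Be} shortened that argument with complex differential
forms. Other proofs of the Bourgain--Milman theorem are in \cite{GPV,Na}.
A recent preprint of OpenAI \cite{OAI} obtains the sharp bound conjectured by
Mahler, by a considerably longer argument.

The closest work to ours is Berndtsson's. Up to normalization, the map $T$
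and the inequality \eqref{e:upper} below are his, and they descend from
Kuperberg's construction in \cite{K:neck}. The integral that we reach at
$t=e^{i\pi/4}$ and $\varepsilon=0$ is also his. He evaluates it by deforming
a submanifold of $\C^{2n}$ to the one given by the Euclidean norm and applying
Stokes' theorem. What appears to be new here is that a scaling symmetry
identifies it with Fourier's integral $\iint e^{ix\cdot y}\,dx\,dy=(2\pi)^n$.
Thus we need no induction, no auxiliary volume inequality and no differential
forms. The only tool beyond real calculus is the identity theorem in one
complex variable.

We first fix some notation. Write $\|\cdot\|$ for $\|\cdot\|_K$. We may assume
that $\frac12\|x\|^2$ is strictly convex, and smooth away from $0$ with
positive-definite Hessian $H(x)$. (Replace $\|x\|^2$ by
$\bigl(\sum_j(x\cdot y_j)^{2k}\bigr)^{1/k}+|x|^2/k$, where the $y_j$ form a
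fine finite net in $K\dual$ and $k$ is large. This changes the norm, and hence
$P(K)$, by a factor as close to $1$ as we like.) The Hessian is homogeneous of
degree $0$, and so is bounded. Let $x^*$ be the gradient of
$\frac12\|\cdot\|^2$ at $x$. It is continuous on $\R^n$, and
$$(tx)^*=tx^*\quad(t>0),\qquad x\cdot x^*=\|x\|^2,\qquad
\|x^*\|_{K\dual}\le\|x\|.$$
(The first two relations come from homogeneity. The third holds because the
derivative of $\|\cdot\|$ along a vector in $K$ is at most $1$.) Comparing the
volumes of the sublevel sets of the two norms gives, for measurable $f\ge0$,
\begin{equation}\label{e:radial}
\int f(\|x\|_K)\,dx=\frac{\Vol K}{\Vol B}\int f(|x|)\,dx.
\end{equation}
Each variable of integration ranges over $\R^n$, and the dot product is
extended bilinearly to $\C^n$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the change of variables
$$(x,y)=T(u,v)=(u-v,\;u^*+v^*).$$
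It is a bijection of $\R^n\times\R^n$: the equation says that $v=u-x$ and that
$u$ is a critical point of $\frac12\|u\|^2+\frac12\|u-x\|^2-y\cdot u$, a
strictly convex function of $u$ that tends to infinity. The set where $u=0$ or
$v=0$ is null, and so is its image, a union of two graphs. Elsewhere $T$ is
smooth, with bounded positive Jacobian
$$J(u,v)=\det\bigl(H(u)+H(v)\bigr).$$
Put $S=\|u\|^2+\|v\|^2$. By the triangle inequality, $\|x\|_K$ and
$\|y\|_{K\dual}$ are both at most $\|u\|+\|v\|\le\sqrt{2S}$. With
\eqref{e:radial}, this gives
\begin{equation}\label{e:upper}
\iint e^{-S}J\,du\,dv\le\iint e^{-(\|x\|_K^2+\|y\|_{K\dual}^2)/4}\,dx\,dy
=(4\pi)^nP(K).
\end{equation}
It remains to show that the left side is at least $(2\pi)^n$.

For $\varepsilon>0$, the Gaussian
$G(x,y)=e^{ix\cdot y-\varepsilon(x\cdot x+y\cdot y)}$ has integral
$(2\pi)^n(1+4\varepsilon^2)^{-n/2}$. Change variables by $T$, and then replace
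$(u,v)$ by $(tu,v/t)$ with $t>0$. The second substitution preserves both $J$
and $du\,dv$, so
\begin{equation}\label{e:key}
\frac{(2\pi)^n}{(1+4\varepsilon^2)^{n/2}}=\iint G(x_t,y_t)\,J\,du\,dv,
\qquad x_t=tu-\frac vt,\quad y_t=tu^*+\frac{v^*}t.
\end{equation}
Now move $t$ along the arc $t=e^{i\theta}$, $0\le\theta\le\pi/4$. Since
$$x_t\cdot y_t=t^2\|u\|^2-t^{-2}\|v\|^2+(u\cdot v^*-v\cdot u^*)$$
and the last term is real, on this arc we have
$$|G(x_t,y_t)|=e^{-S\sin2\theta-\varepsilon R},\qquad
R=\operatorname{Re}(x_t\cdot x_t+y_t\cdot y_t).$$

We check that \eqref{e:key} persists along the arc. On the compact set $S=1$,
the function $R$ is bounded uniformly in $\theta$. It is also positive there
for small $\theta$, because at $\theta=0$ it equals $|T(u,v)|^2$ and $T$
vanishes only at the origin. So for each sufficiently small $\varepsilon$, we
have $S\sin2\theta+\varepsilon R>0$ on $S=1$ along the whole arc. By
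compactness and homogeneity in $(u,v)$, there is then a $\delta>0$ such that
$|G(x_t,y_t)|\le e^{-\delta S}$ for all $(u,v)$ and all $t$ in a connected
open neighborhood of the arc. The integral in \eqref{e:key} is therefore
holomorphic in that neighborhood. It is constant for real $t$ near $1$, so it
is constant throughout.

Take $t=e^{i\pi/4}$ in \eqref{e:key} and pass to absolute values:
$$\frac{(2\pi)^n}{(1+4\varepsilon^2)^{n/2}}\le
\iint e^{-S-\varepsilon R}J\,du\,dv.$$
Since $R/S$ is bounded, we may let $\varepsilon\to0$ by dominated convergence.
Together with \eqref{e:upper}, this yields $(2\pi)^n\le(4\pi)^nP(K)$.
\end{proof}

\begin{remark}
For a reader who wants only Corollary~\ref{c:low} and prefers to stay with
real numbers, Kuperberg's induction can also be pared down to the triangle
inequality. Let $L=K\cap K\dual$; no smoothness is needed. Since $L\dual$ is
the convex hull of $K\cup K\dual$, each $z\in\R^n$ splits as $a+b$ with
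$\|a\|_K+\|b\|_{K\dual}\le\|z\|_{L\dual}$. The substitution $x=a+w$ gives
$$\int e^{-\|x\|_K-\|z-x\|_{K\dual}}\,dx\ge
e^{-\|z\|_{L\dual}}\int e^{-2\|w\|_L}\,dw.$$
Integrating over $z$ and using \eqref{e:radial}, we get $P(K)\ge2^{-n}P(L)$.
(This is a special case of an inequality in \cite{AGJV,AEFO}; exponentials of
norms are used in the same spirit in \cite{Co}.) By diagonalizing the two
ellipsoids together and rescaling the axes, we may suppose from the start that
$E_1=E_2\dual$. Then $E_1\subseteq L\subseteq B$ and
$\Vol B=r^{n/2}\Vol E_1$, so for $r>4$ the corollary for $\sqrt r$ implies the
corollary for $r$. For $2\le r\le4$, the inclusions $E_1\subseteq K$ and
$E_2\dual\subseteq K\dual$ give $P(K)\ge r^{-n}\ge(2\log_2r)^{-n}$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AGJV} D. Alonso-Guti\'errez, B. Gonz\'alez Merino, C. H. Jim\'enez
and R. Villa, \emph{Rogers--Shephard inequality for log-concave functions},
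arXiv:1410.2556.

\bibitem{AEFO} S. Artstein-Avidan, K. Einhorn, D. Florentin and Y. Ostrover,
\emph{On Godbersen's conjecture}, arXiv:1408.2135.

\bibitem{Be} B. Berndtsson, \emph{Complex integrals and Kuperberg's proof of
the Bourgain--Milman theorem}, Adv. Math. \textbf{388} (2021), 107927;
arXiv:2008.00838.

\bibitem{BM} J. Bourgain and V. D. Milman, \emph{New volume ratio properties
for convex symmetric bodies in $\R^n$}, Invent. Math. \textbf{88} (1987),
319--340.

\bibitem{Co} A. Colesanti, \emph{Functional inequalities related to the
Rogers--Shephard inequality}, arXiv:math/0512098.

\bibitem{GPV} A. Giannopoulos, G. Paouris and B.-H. Vritsiou, \emph{The
isotropic position and the reverse Santal\'o inequality}, arXiv:1112.3073.

\bibitem{K:low} G. Kuperberg, \emph{A low-technology estimate in convex
geometry} (1992), arXiv:math/9211216.

\bibitem{K:neck} G. Kuperberg, \emph{The bottleneck conjecture}, Geom. Topol.
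\textbf{3} (1999), 119--135.

\bibitem{K:link} G. Kuperberg, \emph{From the Mahler conjecture to Gauss
linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892;
arXiv:math/0610904.

\bibitem{Na} F. Nazarov, \emph{The H\"ormander proof of the Bourgain--Milman
theorem}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math.
\textbf{2050}, Springer, 2012, 335--343.

\bibitem{OAI} OpenAI, \emph{The symmetric Mahler conjecture and its equality
cases}, preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
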